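\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt\medskip}
\newcommand{\ginv}{\gamma^{-1}}

\begin{document}
\centerline{{\large\bf THE INVERSE DOMINATION CONJECTURE}}
\smallskip
\centerline{{\large\bf FAILS BY A FACTOR OF $3/2$}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $G$ be a graph with no isolated vertex, and let $\ginv(G)$ be the least size of a dominating set that is disjoint from some minimum dominating set. The Inverse Domination Conjecture, which goes back to Kulli and Sigarkanti, asserts that $\ginv(G)$ is at most the independence number $\alpha(G)$. We disprove it by constructing, for every $q\ge2$, a connected graph on $12q+1$ vertices with $\alpha(G)=2q+2$ and $\ginv(G)=3q$. We also show that these graphs are extremal: if $\alpha(G)\ge5$, then $\ginv(G)\le\lceil 3\alpha(G)/2\rceil-3$. This sharpens a bound of Krop, McDonald and Puleo.
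\end{abstract}

\section{Introduction}

Suppose that a service is to be installed at some nodes of a network so that every node either hosts it or is next to a host. The operator uses as few hosts as possible. To guard against failures, a backup service with the same coverage is then installed on nodes that have not been used. How many nodes does the backup need? Without the restriction to unused nodes, any maximal set of pairwise nonadjacent nodes would do. It has long been conjectured that the resulting bound survives the restriction, provided that the first set of hosts is chosen well among the optimal ones. We show that the backup can be almost fifty percent more expensive than this, and that nothing worse can happen.

We now give the definitions. All graphs are finite and simple. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices that have a neighbor in $X$, and let $N[X]=N(X)\cup X$. We say that $X$ {\em dominates} $Y$ if $Y\subseteq N[X]$, and that $X$ is a {\em dominating set} if it dominates $V(G)$. The least size of a dominating set is denoted by $\gamma(G)$, and a dominating set of that size is a {\em $\gamma$-set}. The largest size of an independent set is denoted by $\alpha(G)$. If $G$ has no isolated vertex, then every vertex of a $\gamma$-set $D$ has a neighbor outside $D$, since otherwise it could be removed from $D$. Hence $V(G)\setminus D$ is a dominating set. The {\em inverse domination number} $\ginv(G)$ is the least size of a dominating set that is disjoint from at least one $\gamma$-set.

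This parameter was introduced in 1991 by Kulli and Sigarkanti~\cite{KS}, who stated that
$$\ginv(G)\le\alpha(G)$$
for every graph $G$ with no isolated vertex. Their proof was found to be incorrect, and the inequality was posed as a conjecture by Domke, Dunbar and Markus~\cite{DDM}. It is now called the {\em Inverse Domination Conjecture}. Frendrup, Henning, Randerath and Vestergaard~\cite{FHRV} verified it for several classes, including claw-free, bipartite and chordal graphs, and Johnson, Prier and Walsh~\cite{JPW} proved it when $\gamma(G)\le4$. The strongest general results that we know of are due to Krop, McDonald and Puleo~\cite{KMP}. They proved the conjecture when $\gamma(G)\le5$ or $|V(G)|\le16$, and showed that $\ginv(G)\le\frac32\alpha(G)-1$ unless $G$ is complete. Our main result is the following.

\begin{theorem}\label{thm:main}
Every graph $G$ with no isolated vertex satisfies
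$$\ginv(G)\le\alpha(G)+\max\{0,\lfloor\gamma(G)/2\rfloor-2\}.$$
For every integer $q\ge2$, equality holds for a connected graph $G$ on $12q+1$ vertices with $\gamma(G)=2q+1$, $\alpha(G)=2q+2$ and $\ginv(G)=3q$.
\end{theorem}

We record two consequences.

\begin{corollary}
The Inverse Domination Conjecture fails for a graph on $37$ vertices. Moreover, there are no constants $c<3/2$ and $C$ such that $\ginv(G)\le c\,\alpha(G)+C$ for all graphs $G$ with no isolated vertex.
\end{corollary}

\begin{pf}
For $q=3$ the graph in Theorem~\ref{thm:main} has $37$ vertices, $\alpha(G)=8$ and $\ginv(G)=9$. For the second assertion let $q$ tend to infinity.
\end{pf}

\begin{corollary}\label{cor:alpha}
If $G$ has no isolated vertex and $\alpha(G)\ge5$, then $\ginv(G)\le\lceil3\alpha(G)/2\rceil-3$. The bound is attained for every even value of $\alpha(G)\ge6$.
\end{corollary}

\begin{pf}
The bound is at least $\alpha(G)$, so we may assume that $\ginv(G)>\alpha(G)$. Then $\gamma(G)\le\alpha(G)-1$ by Lemma~\ref{lem:miss} below, and Theorem~\ref{thm:main} gives $\ginv(G)\le\alpha(G)+\lfloor(\alpha(G)-1)/2\rfloor-2=\lceil3\alpha(G)/2\rceil-3$. The graphs in Theorem~\ref{thm:main} attain this value.
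\end{pf}

Our construction resembles an argument of Abbas, Egerstedt, Liu, Thomas and Whalen~\cite{AELTW}, who studied how to distribute five labels so that each of them dominates a given graph. In their argument a path between two branch vertices has enough freedom to supply missing labels to one of its ends. Deciding which end each path helps amounts to orienting an auxiliary graph, and they finish by finding an orientation with large in-degrees. In our construction each edge of an auxiliary graph is replaced by an eight-vertex graph that can dominate either of its two ends at no extra cost, but not both. The inverse domination number then counts the vertices that must have in-degree zero, and when the auxiliary graph is a matching, half of its vertices do.

Independent transversals also play a role. Their relevance to inverse domination was observed in~\cite{KMP}, and our Lemmas~\ref{lem:miss} and~\ref{lem:greedy} are variants of arguments from that paper. Complete bipartite graphs are the standard obstructions to independent transversals (see~\cite{ST}), and the last step of our upper bound is modeled on an exchange argument of Haxell~\cite{Hax}. The only result that we use without proof is the case $\gamma(G)\le5$ of the conjecture~\cite{KMP}.

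Section~\ref{sec:prelim} contains lemmas about the eight-vertex graph, about orientations, and about independent sets that avoid a $\gamma$-set. Section~\ref{sec:special} constructs the counterexamples. In Section~\ref{sec:main} we prove the upper bound, and then show that two natural additional hypotheses do not rescue the conjecture.

\section{Preliminary lemmas}\label{sec:prelim}

We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. For $X\subseteq V(G)$, we denote by $\alpha(X)$ the largest size of an independent subset of $X$.

A {\em switch} is a graph with vertices $c_0,c_1,c_2,c_3,x_0,x_1,x_2,x_3$, where indices are taken modulo four, and with the following edges. The vertices $c_0,c_1,c_2,c_3$ form a cycle in this order, called the {\em rim}. The vertices $x_0,x_1,x_2,x_3$ form a clique, called the {\em core}. Finally, each $x_i$ is adjacent to $c_i$ and $c_{i+1}$. The sets $\{c_0,c_2\}$ and $\{c_1,c_3\}$ are the {\em sides} of the switch.

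\begin{lemma}\label{lem:switch}
A switch has the following properties.
\begin{enumerate}
\item[{\rm(i)}] Its independence number is two.
\item[{\rm(ii)}] No single vertex dominates the rim, and no single vertex dominates the union of the core and a side.
\item[{\rm(iii)}] No dominating set of size two meets both sides.
\item[{\rm(iv)}] The set $\{c_i,x_{i+1}\}$ is dominating for every $i$.
\end{enumerate}
\end{lemma}

\begin{pf}
The vertices not dominated by $x_i$ are $c_{i+2}$ and $c_{i+3}$, which are adjacent and lie in different sides. The vertices not dominated by $c_i$ are $c_{i+2}$, $x_{i+1}$ and $x_{i+2}$, which form a triangle. This proves (i), (ii) and (iv). A set of size two that meets both sides has the form $\{c_i,c_{i+1}\}$, and so it does not dominate $x_{i+2}$. This proves (iii).
\end{pf}

A {\em source} of an orientation is a vertex of in-degree zero. Let $t(M)$ be the number of components of a graph $M$ that are trees. The next lemma is well known.

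\begin{lemma}\label{lem:orient}
The least number of sources in an orientation of $M$ is $t(M)$.
\end{lemma}

\begin{pf}
A tree has fewer edges than vertices, so each of its orientations has a source. Directing all edges away from a root gives exactly one. In a component that is not a tree, choose a spanning tree and an edge $uv$ outside it. Direct the tree away from $v$, direct $uv$ toward $v$, and direct the other edges arbitrarily. This leaves no source in the component.
\end{pf}

For the rest of this section $G$ is a graph with no isolated vertex, and $D$ is a $\gamma$-set of $G$. For $U\subseteq D$ let $\partial U=N(U)\setminus D$. Every vertex outside $D$ either lies in $\partial U$ or has a neighbor in $D\setminus U$. We therefore have the following exchange principle:
\begin{equation}\label{eq:exchange}
\mbox{\em if $(D\setminus U)\cup X$ dominates $U\cup\partial U$, then it is a dominating set.}
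\end{equation}
A {\em selection} is an independent set disjoint from $D$. For a selection $R$ let $U(R)=D\setminus N(R)$; we say that $R$ {\em misses} the vertices of $U(R)$. These notions depend on $D$, which will be clear from the context.

\begin{lemma}\label{lem:miss}
Let $k=\ginv(G)-\alpha(G)$, and assume that $k\ge1$.
\begin{enumerate}
\item[{\rm(i)}] Every selection $R$ satisfies $|U(R)|\ge k+\alpha(U(R))$.
\item[{\rm(ii)}] Every selection misses at least $k+1$ vertices. If $R$ misses exactly $k+1$ vertices, then $U(R)$ is a clique and $R$ dominates $\partial U(R)$.
\item[{\rm(iii)}] $\gamma(G)<\alpha(G)$.
\end{enumerate}
\end{lemma}

\begin{pf}
Extend $R$ to a maximal independent set $I$ of $G\setminus D$, and let $U=U(I)$. By adding to $I$ one neighbor outside $D$ of each vertex of $U$, we obtain a dominating set disjoint from $D$. There is no edge between $I$ and $U$, and so $|I|+\alpha(U)\le\alpha(G)$. Hence
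$$\alpha(G)+k\le|I|+|U|\le\alpha(G)+|U|-\alpha(U).$$
The quantity $|U|-\alpha(U)$ does not decrease when a vertex is added to $U$. Since $U\subseteq U(R)$, this proves (i).

By (i) the set $U(R)$ is not empty, and therefore $|U(R)|\ge k+1$, with equality only if $U(R)$ is a clique. If equality holds and some $y\in\partial U(R)$ is not dominated by $R$, then $R+y$ is a selection that misses at most $k$ vertices, which is impossible. This proves (ii).

A maximum independent set is dominating. If $\gamma(G)=\alpha(G)$, then it is a $\gamma$-set, and (i) applied to this $\gamma$-set and the empty selection gives $k\le0$. This proves (iii).
\end{pf}

\begin{lemma}\label{lem:greedy}
Let $S\subseteq D$, and let $R_0\subseteq\partial S$ be a selection with $|R_0|\le|N(R_0)\cap S|$. Then there is a selection $R$ with $R_0\subseteq R\subseteq\partial S$ such that, for $U=S\setminus N(R)$, the set $R$ dominates $\partial U$ and $|R|+|U|\le|S|$.
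\end{lemma}

\begin{pf}
Start with $R=R_0$, for which $|R|+|U|\le|S|$. As long as some vertex of $\partial U$ is not dominated by $R$, add such a vertex to $R$. Each step keeps $R$ independent and decreases $|U|$ by at least one.
\end{pf}

\section{A special family}\label{sec:special}

Let $M$ be a graph with $n$ vertices, $m\ge2$ edges and no isolated vertex. We construct a graph $G(M)$ as follows.
\begin{itemize}
\item Take a clique $D=V(M)+z$, where $z$ is a new vertex.
\item Take a second clique $K=\{v':v\in V(M)\}$, and join each $v\in V(M)$ to $v'$.
\item For every edge $e=uv$ of $M$ take a new switch, with vertex-set $S_e$. Join $u$ to both vertices of one side, $v$ to both vertices of the other side, and $z$ to the four vertices of the core.
\end{itemize}
There are no other edges. The graph $G(M)$ is connected and has $8m+2n+1$ vertices. Every vertex outside $D$ has exactly one neighbor in $D$, and the components of $G(M)\setminus D$ are $K$ and the switches.

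\begin{lemma}\label{lem:alpha}
$\alpha(G(M))=2m+2$.
\end{lemma}

\begin{pf}
An independent set has at most one vertex in $D$, at most one in $K$, and at most two in each switch by Lemma~\ref{lem:switch}(i). On the other hand, $z$, one vertex of $K$ and one side of each switch together form an independent set.
\end{pf}

\begin{lemma}\label{lem:inverse}
The least size of a dominating set of $G(M)$ disjoint from $D$ is $2m+\max\{1,t(M)\}$.
\end{lemma}

\begin{pf}
Let $T$ be such a set. Then $T$ meets $K$, and $T\cap S_e$ dominates $S_e$ for every $e\in E(M)$. Thus $|T\cap S_e|\ge2$ by Lemma~\ref{lem:switch}(ii), and $|T|\ge2m+1$. Call $e$ {\em heavy} if $|T\cap S_e|\ge3$. If $e$ is not heavy, then by Lemma~\ref{lem:switch}(iii) at most one end of $e$ has a neighbor in $T\cap S_e$. Direct $e$ toward that end if it exists, and direct all remaining edges of $M$ arbitrarily.

Let $v$ be a source of this orientation. Since $T$ dominates $v$, either $v'\in T$ or $v$ is the tail of a heavy edge. By Lemma~\ref{lem:orient}, the number of heavy edges plus $|T\cap K|$ is therefore at least $t(M)$. Hence $|T|\ge2m+t(M)$.

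Conversely, take an orientation of $M$ with $t(M)$ sources. From each switch $S_e$ choose a pair $\{c_i,x_{i+1}\}$ such that $c_i$ is adjacent to the head of $e$. Add $v'$ for every source $v$, or one arbitrary vertex of $K$ if there is no source. The resulting set dominates the switches by Lemma~\ref{lem:switch}(iv), and it also dominates $K$, $V(M)$ and $z$.
\end{pf}

\begin{lemma}\label{lem:unique}
The set $D$ is the only $\gamma$-set of $G(M)$.
\end{lemma}

\begin{pf}
The set $D$ is dominating and has $n+1$ vertices. Let $X\ne D$ be a dominating set. We must show that $|X|\ge n+2$. Let $W=V(M)\setminus X$, and for $e\in E(M)$ let $w(e)$ be the number of ends of $e$ in $W$. The set $X\cap S_e$ must dominate every side of $S_e$ that is joined to a vertex of $W$, and it must dominate the core if $z\notin X$. By Lemma~\ref{lem:switch}(ii),
\begin{enumerate}
\item[(a)] $|X\cap S_e|\ge w(e)$, and
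\item[(b)] $|X\cap S_e|\ge w(e)+1$ if $z\notin X$ and $w(e)\le1$.
\end{enumerate}

Suppose first that $W=\emptyset$. If $z\in X$, then $X$ properly contains $D$, and otherwise $|X|\ge n+m$ by (b). In both cases $|X|\ge n+2$.

Now suppose that $W\ne\emptyset$. Then $X$ meets $K$, because it dominates $v'$ for $v\in W$. It also has $n-|W|$ vertices in $V(M)$. Since $M$ has no isolated vertex, $\sum_ew(e)\ge|W|$, and so (a) provides at least $|W|$ further vertices in the switches. This accounts for $n+1$ vertices of $X$. There is one more if $z\in X$, and by (b) there is one more if $z\notin X$ and $w(e)\le1$ for some $e$.

In the remaining case $X$ is disjoint from $D$, and $|X|\ge2m+\max\{1,t(M)\}$ by Lemma~\ref{lem:inverse}. Either $2m\ge n+1$, or $M$ is a matching, in which case $2m=n$ and $t(M)=m\ge2$. Thus again $|X|\ge n+2$.
\end{pf}

The three lemmas show that
$$\gamma(G(M))=n+1,\qquad\alpha(G(M))=2m+2,\qquad\ginv(G(M))=2m+\max\{1,t(M)\}.$$
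So $G(M)$ violates the Inverse Domination Conjecture precisely when at least three components of $M$ are trees. Taking $M$ to be a matching with $q$ edges proves the second assertion of Theorem~\ref{thm:main}.

\section{Main theorem}\label{sec:main}

It remains to prove the inequality in Theorem~\ref{thm:main}. It is equivalent to the following statement.

\begin{theorem}
Let $G$ be a graph with no isolated vertex, and let $k=\ginv(G)-\alpha(G)$. If $k\ge1$, then $\gamma(G)\ge2k+4$.
\end{theorem}

\begin{pf}
Write $\gamma=\gamma(G)$. Krop, McDonald and Puleo~\cite{KMP} proved that $\ginv(G)\le\alpha(G)$ whenever $G$ has no isolated vertex and $\gamma(G)\le5$. This is the case $k=1$. So let $k\ge2$, and suppose for a contradiction that $\gamma\le2k+3$.

We first show that no $\gamma$-set contains three independent vertices. This rules out most exchanges of the form~(\ref{eq:exchange}), and we use it in Claims 2--5 to describe the selections that miss as few vertices as possible. One more exchange then gives the contradiction.

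\medskip
\noindent{\bf Claim 1:} Every $\gamma$-set $D$ satisfies $\alpha(D)\le2$.

\noindent{\bf Proof of Claim 1:}
Let $A$ be a largest independent subset of $D$, and let $S=D\setminus A$. Let $R$ and $U$ be any sets satisfying the conclusion of Lemma~\ref{lem:greedy} with $R_0=\emptyset$. Since $A$ dominates $D$, the set $D'=(D\setminus U)\cup R$ is dominating by~(\ref{eq:exchange}), and so $|R|\ge|U|$. Let $A'=A\setminus N(R)$. Then $U(R)=U\cup A'$, and Lemma~\ref{lem:miss}(i) gives
$$|U|+|A'|\ge k+\alpha(U\cup A')\ge k+|A'|.$$
Therefore $2k+3\ge\gamma\ge|A|+|R|+|U|\ge|A|+2k$. This shows that no $\gamma$-set contains four independent vertices.

Suppose that $|A|=3$. Then equality holds throughout, so $|R|=|U|=k$ and $|A'|=\alpha(U\cup A')\ge1$. Moreover, $D'$ is a $\gamma$-set containing the independent set $R\cup A'$, and so $k+|A'|\le3$. It follows that $k=2$ and $|A'|=1$. Thus, for all choices of $D$, $A$, $R$ and $U$ as above with $|A|=3$,
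\begin{equation}\label{eq:triangle}
|R|=|U|=k=2\quad\mbox{and}\quad U(R)\mbox{ is a triangle.}
\end{equation}

Let $Q=U(R)$. By Lemma~\ref{lem:miss}(ii) the set $R$ dominates $\partial Q$, so $X=(D\setminus Q)\cup R$ dominates every vertex outside $Q$. Since $|X|=\gamma-1$, the set $Z=V(G)\setminus N[X]$ is a nonempty subset of $Q$. For every $d\in Z$, the set $X+d$ is a $\gamma$-set in which $d$ has no neighbor. Furthermore, $R+d$ is a largest independent subset of $X+d$, and its complement in $X+d$ is $S_1=D\setminus Q$. In particular, $R$ dominates $S_1$.

Apply Lemma~\ref{lem:greedy} to one of these $\gamma$-sets, to $S_1$ and to the empty selection, and call the resulting sets $R_1$ and $U_1$. No vertex of $Z$ has a neighbor in $S_1$, so $R_1$ and $U_1$ satisfy the conclusion of that lemma for the $\gamma$-set $X+d$ for every $d\in Z$. By~(\ref{eq:triangle}), $|R_1|=|U_1|$, and the vertices of $X+d$ missed by $R_1$ form a triangle. This triangle cannot contain $d$. Hence $R_1$ dominates $Z$.

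Now $R_1$ dominates both $Z$ and $N(U_1)\setminus X$, while $R\subseteq X\setminus U_1$ dominates $U_1$. Thus $(X\setminus U_1)\cup R_1$ is a dominating set of size $\gamma-1$, a contradiction.
$\Box$

\medskip
From now on we fix a $\gamma$-set $D$.

\medskip
\noindent{\bf Claim 2:} Let $R$ be a selection, and let $U\subseteq U(R)$ satisfy $|U|\ge3$ and $U\ne D$. If $R$ dominates $\partial U$, then $|R|\ge|U|$. If in addition $D\setminus U$ dominates $U$, then $|R|>|U|$.

\noindent{\bf Proof of Claim 2:}
Let $J$ be a maximal independent subset of $U\setminus N(D\setminus U)$. Adding any vertex of $D\setminus U$ to $J$ gives an independent set, so $|J|\le1$ by Claim~1. If $D\setminus U$ dominates $U$, then $J=\emptyset$. The set $(D\setminus U)\cup R\cup J$ is dominating by~(\ref{eq:exchange}), so $|R|+|J|\ge|U|$. If equality held, then this set would be a $\gamma$-set containing the independent set $R\cup J$ of size at least three, contrary to Claim~1. Hence $|R|+|J|>|U|$.
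$\Box$

\medskip
Call a selection {\em tight} if it has at most $k+2$ vertices and misses exactly $k+1$ vertices. By Lemma~\ref{lem:miss}(ii), if $R$ is tight, then $U(R)$ is a clique and $R$ dominates $\partial U(R)$. Call $R$ {\em good} if it is tight and $D\setminus U(R)$ dominates $U(R)$.

\medskip
\noindent{\bf Claim 3:} Every nonempty selection $R_0$ with $|R_0|\le|N(R_0)\cap D|$ is contained in a tight selection. Moreover, a good selection exists.

\noindent{\bf Proof of Claim 3:}
Lemma~\ref{lem:greedy} with $S=D$ gives a selection $R\supseteq R_0$ that dominates $\partial U(R)$ and satisfies $|R|+|U(R)|\le\gamma\le2k+3$. By Claim~2 and Lemma~\ref{lem:miss}(ii), $|R|\ge|U(R)|\ge k+1$. Hence $R$ is tight. Any single vertex outside $D$ can serve as $R_0$, so we also obtain $\gamma\ge2k+2$.

Suppose that no selection is good. Then for every tight $R$ some vertex $a$ of the clique $U(R)$ has no neighbor in $D\setminus U(R)$; that is, $U(R)=N[a]\cap D$. Let $U_1=N[a_1]\cap D$ be one such set. Let $U_2=N[a_2]\cap D$ be the set missed by a tight selection that contains a neighbor of $a_1$. Then $a_1\notin U_2$, so $a_1$ and $a_2$ are distinct and nonadjacent. By Claim~1, $D=U_1\cup U_2$, and since $\gamma\ge2k+2$, the two cliques are disjoint. For every $a\in D$ the set $N[a]\cap D$ contains $U_1$ or $U_2$. Consequently $U(R)\in\{U_1,U_2\}$ for every tight $R$.

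Let $y_1\in\partial U_1$ and $y_2\in\partial U_2$. If these vertices were equal or nonadjacent, then $\{y_1,y_2\}$ would extend to a tight selection $R$ with $U(R)\notin\{U_1,U_2\}$. So every vertex of $\partial U_1$ is adjacent to every vertex of $\partial U_2$. But then $\{a_1,a_2,y_1,y_2\}$ is a dominating set, although $\gamma\ge2k+2\ge6$.
$\Box$

\medskip
Let $R$ be a good selection and let $r\in R$. A {\em substitute} for $r$ in $R$ is a vertex of $\partial U(R)$ with no neighbor in $R-r$. A substitute does not belong to $R$, and it is adjacent to $r$ because $R$ dominates $\partial U(R)$.

\medskip
\noindent{\bf Claim 4:} Let $R$ be good and let $U=U(R)$. Then $\gamma=2k+3$, $|R|=k+2$, and we can write $D\setminus U=\{d_r:r\in R\}$, where $r$ is the only neighbor of $d_r$ in $R$. Every $r\in R$ has a substitute. Every substitute $y$ for $r$ has exactly one neighbor $u$ in $U$, and $R-r+y$ is a tight selection with $U(R-r+y)=U-u+d_r$.

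\noindent{\bf Proof of Claim 4:}
By Claim~2, $|R|=k+2$. Let $r\in R$. Claim~2 applied to $R-r$ and $U$ shows that $R-r$ does not dominate $\partial U$. Thus $r$ has a substitute $y$. The selection $R-r+y$ misses at least $k+1$ vertices, and at most $k$ of them lie in $U$. So it misses some $d_r\in D\setminus U$, and $r$ is the only neighbor of $d_r$ in $R$. The vertices $d_r$ are distinct and $|D\setminus U|\le k+2$. Hence they exhaust $D\setminus U$, and $\gamma=2k+3$.

It follows that $U(R-r)=U+d_r$, a set of size $k+2$. By Lemma~\ref{lem:miss}(ii), a substitute for $r$ has at most one neighbor in this set. It has a neighbor in $U$ by definition, and the last assertion follows.
$\Box$

\medskip
\noindent{\bf Claim 5:} If $R$ is good, then all substitutes for all vertices of $R$ have the same neighbor in $U(R)$.

\noindent{\bf Proof of Claim 5:}
Suppose not, and let $U=U(R)$. Since $|R|\ge2$, we can choose one substitute $y_r$ for each $r\in R$ so that the chosen vertices together have at least two neighbors in $U$. Let $T=R\cup\{y_r:r\in R\}$. The set $R$ dominates $\partial U$, and the tight selection $R-r+y_r$ dominates $\partial\{d_r\}$. Hence $T$ dominates every vertex outside $D$. It also dominates all but at most $k-1$ vertices of $D$. Adding a neighbor outside $D$ of each of these vertices gives
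$$\ginv(G)\le2(k+2)+(k-1)=\gamma+k.$$
Thus $\alpha(G)\le\gamma$, contrary to Lemma~\ref{lem:miss}(iii).
$\Box$

\medskip
For a good selection $R$, let $p(R)$ be the common neighbor given by Claim~5, and let $P(R)=U(R)-p(R)$. Call a vertex of $D$ {\em universal} if it is adjacent to all other vertices of $D$. The set $U(R)$ is a clique, and by Claim~4 so is $P(R)+d_r$ for every $r\in R$. Hence all $k$ vertices of $P(R)$ are universal.

By Claim~3 there is therefore a universal vertex $w$, and there is a tight selection $R^*$ that contains a neighbor of $w$. Since $w\notin U(R^*)$, the selection $R^*$ is good. Let $P=P(R^*)$, so that $w\notin P$, and fix a vertex $y\in\partial P$. Among all good selections $R$ with $P(R)=P$, choose one in which $y$ has as few neighbors as possible. Let $U=U(R)$. The vertex $y$ lies in $\partial U$, so it has a neighbor in $R$. It is not a substitute, because it has a neighbor in $P$. Hence $y$ has at least two neighbors in $R$.

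We choose a neighbor $r\in R$ of $y$ such that $d_r\ne w$ and the set $D_0=D\setminus(U+d_r)$ dominates $U+d_r$. This is possible for the following reason. If $w\notin U$, then any neighbor $r$ with $d_r\ne w$ will do, since then $w\in D_0$. If $w\in U$, then $U=P+w$ consists of universal vertices, and we only need $d_r$ to have a neighbor in $D\setminus U$. Since $|D\setminus U|\ge3$, Claim~1 implies that this fails for at most one $r$.

The set $D_0\cup(R-r+y)$ has $\gamma$ vertices and contains the independent set $R-r$ of size $k+1\ge3$. By Claim~1 it is not dominating. So by~(\ref{eq:exchange}) some vertex $s\in\partial(U+d_r)$ is not dominated by $R-r+y$. Let $R'=R-r+s$. Then $R'$ is a selection and $U(R')$ is a proper subset of $U+d_r$, so $R'$ is tight. Also, $y$ has fewer neighbors in $R'$ than in $R$. To contradict the choice of $R$, it remains to show that $R'$ is good and $P(R')=P$.

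\noindent{\bf Case 1:} $s$ is adjacent to $d_r$.
Then $U(R')=U$, so $R'$ is good. Since $R'-s=R-r$, a substitute for $r$ in $R$ is also a substitute for $s$ in $R'$. Hence $p(R')=p(R)$ and $P(R')=P$.

\noindent{\bf Case 2:} $s$ is not adjacent to $d_r$.
Then $s\in\partial U$, so $s$ is a substitute for $r$ in $R$, and $U(R')=P+d_r$ by Claims~4 and~5. This set does not contain $w$, so $R'$ is good. The vertex $r$ is adjacent to $d_r$ and has no neighbor in $R'-s$, so it is a substitute for $s$ in $R'$. Hence $p(R')=d_r$ and $P(R')=P$.

This contradiction proves the theorem.
\end{pf}

Since the conjecture holds for claw-free graphs~\cite{FHRV}, one might hope to save it by excluding a larger induced star. This already fails for $K_{1,5}$. Let $M$ be a matching with $q\ge3$ edges, and delete $z$ from $G(M)$. For each $e\in E(M)$, add a vertex $z_e$ adjacent to the core of $S_e$ and to a new vertex $z'_e$ of degree one. Make $D'=V(M)\cup\{z_e:e\in E(M)\}$ a clique, and call the resulting graph $G'$. The neighborhood of each vertex of $G'$ is a union of at most four cliques, so $G'$ has no induced $K_{1,5}$.

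For every edge $e=uv$ of $M$, a dominating set of $G'$ contains $z_e$ or $z'_e$. It also contains at least two vertices of $S_e\cup\{u,v\}$, because no vertex dominates the whole rim. So a dominating set of size at most $|D'|=3q$ avoids $K$, hence contains $V(M)$, hence avoids the switches, and hence equals $D'$. Thus $D'$ is the only $\gamma$-set. A dominating set disjoint from $D'$ contains every $z'_e$, and by Lemma~\ref{lem:switch} it contains at least three vertices of $S_e\cup\{u',v'\}$ for every $e=uv$. Therefore $\ginv(G')\ge4q$. On the other hand, the switches, the $q$ pairs $\{z_e,z'_e\}$ and the cliques $V(M)$ and $K$ cover $G'$, so $\alpha(G')\le3q+2<4q$.

Nor does it help to assume in addition that the minimum degree is large. Replace every vertex of $G'$ outside $D'$ by a clique of $\ell$ copies, with copies of adjacent vertices adjacent. The new graph has minimum degree at least $\ell$, the same independence number, and no induced $K_{1,5}$. A set dominates it if and only if the corresponding set of original vertices dominates $G'$. Thus $D'$ is still the only $\gamma$-set, and the inverse domination number is unchanged.

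Finally, we have shown that Theorem~\ref{thm:main} is sharp for odd $\gamma(G)\ge5$, and that Corollary~\ref{cor:alpha} is sharp for even $\alpha(G)\ge6$. For the other parities, adding a component isomorphic to $K_2$ to our examples comes within one of the bounds, and we have not determined which of the two possible values is correct. In particular, we do not know whether there is a counterexample with $\gamma(G)=6$ or with $\alpha(G)=7$.

\begin{thebibliography}{9}

\bibitem{AELTW}
W.~Abbas, M.~Egerstedt, C.-H.~Liu, R.~Thomas and P.~Whalen,
Deploying robots with two sensors in $K_{1,6}$-free graphs,
{\em J. Graph Theory} {\bf 82} (2016), 236--252.

\bibitem{DDM}
G.~S.~Domke, J.~E.~Dunbar and L.~R.~Markus,
The inverse domination number of a graph,
{\em Ars Combin.} {\bf 72} (2004), 149--160.

\bibitem{FHRV}
A.~Frendrup, M.~A.~Henning, B.~Randerath and P.~D.~Vestergaard,
On a conjecture about inverse domination in graphs,
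{\em Ars Combin.} {\bf 97A} (2010), 129--143.

\bibitem{Hax}
P.~E.~Haxell,
A note on vertex list colouring,
{\em Combin. Probab. Comput.} {\bf 10} (2001), 345--347.

\bibitem{JPW}
P.~D.~Johnson Jr., D.~R.~Prier and M.~Walsh,
On a problem of Domke, Dunbar, Haynes, Hedetniemi, and Markus concerning the inverse domination number,
{\em AKCE Int. J. Graphs Comb.} {\bf 7} (2010), 217--222.

\bibitem{KMP}
E.~Krop, J.~McDonald and G.~J.~Puleo,
Upper bounds for inverse domination in graphs,
{\em Theory Appl. Graphs} {\bf 8} (2021), no.~2.

\bibitem{KS}
V.~R.~Kulli and S.~C.~Sigarkanti,
Inverse domination in graphs,
{\em Nat. Acad. Sci. Lett.} {\bf 14} (1991), 473--475.

\bibitem{ST}
T.~Szab\'o and G.~Tardos,
Extremal problems for transversals in graphs with bounded degree,
{\em Combinatorica} {\bf 26} (2006), 333--351.

\end{thebibliography}

\end{document}
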